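\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\diag}{\operatorname{diag}}

\begin{document}

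\title{Self-testing, privacy and the model of the adversary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bipartite quantum correlations can be modelled by finite dimensional tensor products, by arbitrary tensor products, by limits of these, or by commuting operators. We prove that the device-independent security of a finite dimensional experiment depends on which model is granted to the adversary. For any two consecutive models and any $k$, we construct a finite dimensional correlation which is a self-test in the smaller model, where it yields $k$ perfectly private shared bits. In the larger model an adversary reproduces the correlation exactly and knows these bits with certainty.

In particular, there is a robust self-test which certifies no randomness, at any fixed pair of questions, against commuting operator adversaries. There is also a self-test for finite dimensional models which is not even an extreme point of the set of tensor product correlations. Thus the four notions of self-testing are all different. The gap between tensor product and commuting operator security persists on an open set of finite dimensional correlations.
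\end{abstract}

\subjclass[2020]{81P40, 81P94, 46L30}
\keywords{Self-testing, device-independent randomness, commuting operator models, synchronous correlations, extreme points}

\maketitle

\section{Introduction, notation and preliminaries}

This paper answers the following question. Two parties observe the statistics of a finite dimensional quantum experiment, and wish to conclude from these statistics alone that their outcomes are unknown to whoever built the devices. Does the conclusion depend on the mathematical model that the devices are assumed to obey? The four standard models give four different sets of correlations \cite{CS,Slo19,JNVWY}. Those separations do not settle the matter, because the correlations that they exhibit do not come from finite dimensional experiments. We show that the answer is yes for every pair of models, and that perfect privacy in one model can become complete exposure in the next.

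The question is tied to the theory of self-testing \cite{MY,SB}, and to its formulation as the uniqueness of a state on a C*-algebra \cite{PSZZ,Zhao,Kar,CZ}. Self-testing theorems are usually stated for finite dimensional or tensor product devices. The semidefinite programs used to bound an adversary's knowledge \cite{NPA,NPS,BSS,BFF}, on the other hand, allow commuting operators. Our examples show that these approaches can reach opposite conclusions from the same data.

\subsection{Preliminaries}

Alice and Bob each have finitely many questions, and each question has finitely many answers. Let $\cP_A$ be the universal unital C*-algebra generated by one POVM for each question of Alice, and define $\cP_B$ likewise. A \emph{model} consists of a Hilbert space $H$, a unit vector $\psi\in H$, and POVMs $(E^x_a)_a$ for Alice and $(F^y_b)_b$ for Bob, such that every $E^x_a$ commutes with every $F^y_b$. It determines a state $f$ on $\cP_A\otimes_{\max}\cP_B$ and a \emph{correlation}
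\[
p(a,b|x,y)=\langle E^x_aF^y_b\psi,\psi\rangle .
\]
We write $\cA$ and $\cB$ for the C*-algebras generated by Alice's and Bob's operators, and $\varphi$ for the vector state of $\psi$. The model is \emph{cyclic} if $\cA\cB\psi$ has dense span in $H$. Every state has a cyclic model, its GNS representation.

Let $\cS_{qc}$ be the set of all states. Let $\cS_{qs}$ consist of the states of \emph{tensor product models}, in which $H=H_A\otimes H_B$ and each party acts on its own factor. Requiring $H_A$ and $H_B$ to be finite dimensional gives $\cS_q$, and $\cS_{qa}$ is the weak* closure of $\cS_q$. Direct sums show that these sets are convex, and compressing POVMs to finite dimensional subspaces shows that $\cS_{qs}\subseteq\cS_{qa}$. The corresponding sets of correlations are
\[
C_q\subseteq C_{qs}\subseteq C_{qa}=\overline{C_q}\subseteq C_{qc}.
\]
The letters $s,t$ range over $\{q,qs,qa,qc\}$.

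We call a tensor product model \emph{ideal} if $H_A=H_B=\C^d$, the operators of each party generate $M_d$, and $\psi$ has full Schmidt rank.

\begin{definition}
A correlation $p$ with an ideal model is an \emph{$s$-self-test} if exactly one state in $\cS_s$ has correlation $p$.
\end{definition}

This is the abstract state formulation of \cite{PSZZ}. It implies the usual statements about local isometries, and a $qa$-self-test is a robust self-test (Proposition \ref{prop:private}). Conversely, a robust self-test is realized by only one state in $\cS_{qa}$ \cite{Zhao}.

An adversary of type $t$ may choose a finite convex decomposition
\begin{equation}\label{eq:dec}
p=\sum_j\theta_jp_j,\qquad p_j\in C_t,
\end{equation}
distribute devices for $p_j$ with probability $\theta_j$, and remember $j$. An adversary who measures a quantum system of her own also induces such a decomposition. Following \cite{NPS,BSS}, the \emph{guessing probability} at a question $x$ of Alice is
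\[
G_t(p,x)=\sup\sum_j\theta_j\max_a p_j(a|x),
\]
with the supremum over all decompositions \eqref{eq:dec}. We say that $x_*$ is a \emph{$k$-bit key question} for $p$ if, when both parties are asked $x_*$, they return the same uniformly distributed $k$-bit string. In that case $2^{-k}\le G_t(p,x_*)\le1$. A correlation is \emph{deterministic} at a question if one answer to that question has probability one.

\subsection{Overview of the paper}

Man\v{c}inska and Schmidt \cite{MS} found a nonlocal game which is a self-test but not a robust one, by letting the players choose between two games. The players' choice is visible in the statistics, so their method does not apply to a fixed correlation. The closest earlier work is that of Chen and Zhao \cite{CZ}, who recently found a correlation which is a $q$-self-test but not a $qa$-self-test. To any finitely presented C*-algebra with unitary generators and real relations, they attach a synchronous correlation whose states correspond to the traces of the algebra. Kar asked whether every robust self-test is a commuting operator self-test \cite[Question 6.2]{Kar}. We obtain a negative answer below, and we expect that one can also be derived by combining \cite{CZ} with \cite{JNVWY}.

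A second state realizing $p$ is not in itself of any use to an adversary. She needs a decomposition of $p$ into \emph{different} correlations. A self-test is an extreme point of $C_q$ \cite[Proposition C.1]{Goh}, so the issue is whether extremality can be lost on passing to a larger model. We prove that it can be lost at each of the three steps.
\begin{enumerate}
\item For $(s,t)=(qs,qa)$ or $(qa,qc)$, and any $k$ and $r$, there is an $s$-self-test with a $k$-bit key question such that an adversary of type $t$ can know the answers to any $r$ questions of her choice. There is also a single attack which leaves arbitrarily little entropy at all pairs of questions simultaneously (Theorem \ref{thm:main}).
\item For any $k$ there is a $q$-self-test with a $k$-bit key question whose answer can be known to an adversary of type $qs$ (Theorem \ref{thm:spatial}). No synchronous correlation has this property.
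\end{enumerate}

Section \ref{sec:states} collects standard facts about states. In Section \ref{sec:hidden} we describe a system of measurements whose statistics are the same for a register of qubits and for a register of classical random bits. We then use that register as the randomness in a protocol which enforces further constraints while concealing their variables. In Section \ref{sec:main} the concealed constraints say that the register is quantum unless the devices can win a given game. This proves (1). In Section \ref{sec:spatial} the game is replaced by the existence of a non-unitary isometry, which proves (2). Section \ref{sec:noise} draws consequences for noisy statistics and for computability.

The proofs of (1) and (2) are self-contained, except that (1) uses the known separations of synchronous games stated in Theorem \ref{thm:games}.

\section{States, self-tests and constraint systems}\label{sec:states}

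\subsection{Privacy and local isometries}

We first check that our definition has the expected operational meaning. The isometries below are the usual swap isometries; compare \cite{PSZZ,Zhao,Kar}.

\begin{proposition}\label{prop:private}
Let $p$ be an $s$-self-test, with ideal model $(\tilde E,\tilde F,\tilde\psi)$ on $\C^d\otimes\C^d$.
\begin{enumerate}
\item The correlation $p$ is an extreme point of $C_s$. In particular, $G_s(p,x_*)=2^{-k}$ at a $k$-bit key question.
\item Let $s=qa$. For every $\epsilon>0$ there is $\delta>0$ with the following property. If a tensor product model, with vector $\psi\in H_A\otimes H_B\otimes H_E$, has correlation within $\delta$ of $p$, then there are isometries $V_A:H_A\to\C^d\otimes H_A'$ and $V_B:H_B\to\C^d\otimes H_B'$, and a unit vector $\xi\in H_A'\otimes H_B'\otimes H_E$, such that
\[
\big\|(V_AE^x_a\otimes V_BF^y_b\otimes1)\psi-(\tilde E^x_a\otimes\tilde F^y_b)\tilde\psi\otimes\xi\big\|\le\epsilon
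\]
for all $a,b,x,y$. For $s=q$ or $qs$, the same holds with $\epsilon=\delta=0$ for models of type $s$.
\end{enumerate}
\end{proposition}

\begin{proof}
The state $\tilde f$ of the ideal model is pure. Given $p=\sum\theta_jp_j$ with $\theta_j>0$ and $p_j\in C_s$, choose states $f_j\in\cS_s$ realizing $p_j$. Then $\sum\theta_jf_j=\tilde f$ by uniqueness, so every $f_j$ equals $\tilde f$. This gives (1).

For (2), choose bases so that $\tilde\psi=\sum\sigma_ie_i\otimes e_i$ with $\sigma_i>0$. Lift the matrix units $e_{1i}$ to elements $v_i\in\cP_A$ with $\sum_{i=1}^d v_i^*v_i\le1$, and put $v_0=(1-\sum_{i=1}^d v_i^*v_i)^{1/2}$. In any tensor product model, take $H_A'=H_A\oplus H_A$ and define the isometry
\[
V_A\eta=\sum_{i=1}^de_i\otimes(v_i\eta\oplus0)+e_1\otimes(0\oplus v_0\eta).
\]
Define $w_i\in\cP_B$ and $V_B$ in the same way. Let $\xi=\sigma_1^{-1}(v_1\otimes w_1\otimes1)\psi$, placed in the first summands.

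The square of the norm in (2) has the form $f(c)$, where $f$ is the state of the model and $c$ does not depend on the model. In the ideal model the norm is zero, so $\tilde f(c)=0$. Absorbing $H_E$ into $H_B$ shows that $f\in\cS_{qs}$, and that $f\in\cS_q$ in the finite dimensional case. The exact statements follow. If $s=qa$, compactness of $\cS_{qa}$ and uniqueness show that $f\to\tilde f$ as the correlation tends to $p$, so $f(c)\to0$. Summing over $a,b$ shows that $\|\xi\|\to1$, and we may normalize $\xi$.
\end{proof}

\begin{lemma}\label{lem:closure}
Consider a model whose state lies in $\cS_s$. Choose finitely many POVMs in $\cA$, finitely many in $\cB$, and $g\in\cA$ with $g\psi\ne0$. The correlation of these POVMs in the vector $g\psi/\|g\psi\|$ belongs to $C_s$.
\end{lemma}

\begin{proof}
A POVM in a quotient of a unital C*-algebra lifts to a POVM. Indeed, take positive lifts $b_j$, conjugate them by $\max(1,\sum b_j)^{-1/2}$, and add the remainder to one of them. Lift the given POVMs and $g$ to $\cP_A$ and $\cP_B$. The correlation in question is
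\[
f(\hat g^*\hat E\hat g\otimes\hat F)/f(\hat g^*\hat g\otimes1),
\]
so it can be computed in any model of $f$. This settles the cases $q$, $qs$ and $qc$. The expression is weak* continuous in $f$, which settles the case $qa$.
\end{proof}

\subsection{Facts about synchronous correlations}

A correlation is \emph{synchronous on $\cX$}, where $\cX$ is a set of questions common to both parties, if $p(a,b|x,x)=0$ for $x\in\cX$ and $a\ne b$. It is \emph{synchronous} if $\cX$ comprises all questions. We need a slight extension of a result of \cite{PSSTW}.

\begin{lemma}\label{lem:mirror}
Consider a cyclic model of a correlation $p$ which is synchronous on $\cX$. Then $E^x_a\psi=F^x_a\psi$ and $E^x_aE^x_b\psi=\delta_{ab}E^x_a\psi$ for $x\in\cX$. Suppose in addition that
\begin{equation}\label{eq:mirror}
E^x_a\psi\in\cB\psi\quad\text{and}\quad F^y_b\psi\in\cA\psi\quad\text{for all }a,b,x,y,
\end{equation}
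as is automatic when $p$ is synchronous. Then the following hold.
\begin{enumerate}
\item The vector $\psi$ is separating for $\cA$ and for $\cB$, and $E^x_a$ is a projection for $x\in\cX$.
\item Let $\cA_0$ be the $*$-algebra generated by the $E^x_a$ with $x\in\cX$. The assignment $E^x_a\mapsto F^x_a$ extends to a $*$-antihomomorphism $g\mapsto g'$ on $\cA_0$, with $g\psi=g'\psi$. Moreover, $\varphi(gh)=\varphi(hg)$ for $g\in\cA_0$ and $h\in\cA$.
\item For $x,y\in\cX$ we have $p(a,b|x,y)=\varphi(E^x_aE^y_b)$. If this number is zero, then $E^x_aE^y_b=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $E^x_aF^y_b\ge0$, the equality $p(a,b|x,y)=0$ implies $E^x_aF^y_b\psi=0$. For $x\in\cX$ this gives $E^x_a\psi=E^x_aF^x_a\psi=F^x_a\psi$, and the first assertions follow.

Under \eqref{eq:mirror}, the subspaces $\overline{\cA\psi}$ and $\overline{\cB\psi}$ are invariant for both algebras, so both equal $H$. As the algebras commute, $\psi$ is separating for each. This gives (1) and (3). A word in the $E^x_a$, $x\in\cX$, acts on $\psi$ as the reversed word in the $F^x_a$, and the resulting map $g\mapsto g'$ is well defined by (1). Finally,
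\[
\varphi(hg)=\langle h\psi,(g')^*\psi\rangle=\langle h\psi,g^*\psi\rangle=\varphi(gh).\qedhere
\]
\end{proof}

\subsection{Constraint systems}

A \emph{constraint system} has finitely many variables, with values in $\{0,1\}$, and finitely many \emph{contexts}. A context is a set of variables together with a nonempty set of allowed assignments to them. A \emph{solution} in a unital C*-algebra assigns a self-adjoint unitary to each variable, so that the variables of each context commute and their joint spectrum consists of allowed assignments. Here the bit $0$ stands for the eigenvalue $1$, and the bit $1$ for the eigenvalue $-1$. We use the same letter for a variable and its operator, and write $[v]=(1-v)/2$ for the projection on which $v$ has the bit value $1$. Conditions that define contexts are always written in bits, with addition modulo $2$.

We regard the contexts as questions for both parties, and the allowed assignments as answers. A solution gives joint spectral projections $E^x_a$. Together with a tracial state $\tau$, it gives the synchronous correlation $\tau(E^x_aE^y_b)$. This correlation is \emph{consistent}: it vanishes whenever $a$ and $b$ disagree on a common variable.

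Conversely, suppose that the set $\cX$ in Lemma \ref{lem:mirror} is the set of contexts, that $p$ is consistent on $\cX$, and that \eqref{eq:mirror} holds. By part (3) of that lemma, the projection $\sum_{a:a(v)=1}E^x_a$ is the same for all contexts $x$ containing $v$. Hence Alice's measurements on $\cX$ come from a solution in $\cA_0$.

\section{Hidden constraints}\label{sec:hidden}

\subsection{A register that may be quantum or classical}

For a finite set $I$, let $\cQ^-_I=M_2^{\otimes I}$, and let $X_i,Z_i$ be the Pauli matrices $\sigma_x,\sigma_z$ in the $i$th factor. Let $\cQ_I^+$ be the algebra of functions on $\Omega_I=\{\pm1\}^I\times\{\pm1\}^I$, and there let $X_i,Z_i$ be the coordinate functions. We write $\tau$ for the normalized trace in the first case and for the uniform average in the second. In both cases the \emph{monomials}
\[
X^\alpha Z^\beta=\prod_iX_i^{\alpha_i}\prod_iZ_i^{\beta_i},\qquad\alpha,\beta\in\{0,1\}^I,
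\]
form an orthonormal basis with respect to $\tau$.

We shall take $I=\{1,2\}\sqcup K\sqcup M$, linearly ordered with $1<2$. Here $|K|=k$, and $M$ is specified below. For every $i<j$ in $I$, introduce five further variables and form the Mermin--Peres square \cite{Mer,Per}
\begin{equation}\label{eq:square}
\begin{matrix}
X_i&X_j&X_{ij}\\
Z_j&Z_i&Z_{ij}\\
U_{ij}&U_{ji}&W_{ij}.
\end{matrix}
\end{equation}
The \emph{open contexts} are the three columns and the first two rows of each square, each with the condition that its bits sum to $0$, together with the unrestricted context $x_*=\{Z_i:i\in K\}$. The third rows are not contexts. We denote the entries of the third row for $(i,j)=(1,2)$ by $g_1,g_2,g_3$.

Both $\cQ_I^-$ and $\cQ_I^+$ carry a solution of the open contexts. Each open context is generated by products of $X$'s and products of $Z$'s which commute with one another. Consequently:
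\begin{equation}\label{eq:open}
\parbox{0.84\textwidth}{A product of variables from one open context is a self-adjoint monomial $X^\alpha Z^\beta$, with no sign, and with the same $\alpha,\beta$ in $\cQ_I^-$ and in $\cQ_I^+$. It involves at most two indices from $M$.}
\end{equation}
By orthonormality, the two solutions have the same correlation. This is an instance of the known classical description of CSS measurements \cite{DGBR}. The missing row tells the two solutions apart.

\begin{lemma}\label{lem:pauli}
In any solution of the open contexts, $g_1g_2g_3=(X_1Z_1)^2$. If this operator is $-1$, then the solution is isomorphic to the one in $\cQ_I^-$.
\end{lemma}

\begin{proof}
The first two rows and columns show that $X_i,Z_i$ commute with $X_j,Z_j$ for $i\ne j$. Therefore
\[
g_1g_2g_3=(X_1Z_2)(X_2Z_1)(X_1X_2Z_1Z_2)=(X_1Z_1)^2\,Z_2X_2X_2Z_2=(X_1Z_1)^2 .
\]
The third column gives $(X_iZ_i)^2(X_jZ_j)^2=(X_{ij}Z_{ij})^2=1$. So if $X_1$ and $Z_1$ anticommute, then $X_i$ and $Z_i$ anticommute for every $i$. These are the defining relations of $\cQ_I^-$, and the other variables are products of the $X_i$ and $Z_i$.
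\end{proof}

\subsection{Checking a constraint in secret}

A \emph{hidden system} $\cH$ is a constraint system whose variables are divided into \emph{public} and \emph{secret} ones. We refer to its contexts as \emph{constraints}. We require that each constraint contain at least one secret variable and at most one public variable, and that each secret variable occur in some constraint. In our applications the public variables also occur in open contexts.

We replace each constraint by the transcript of a private computation that verifies it. The computation combines additive secret sharing with Chaum's dining cryptographers protocol \cite{Chaum}. Inspecting a few views of such a computation is the idea of \cite{IKOS}, and related devices appear in zero-knowledge proofs with entangled provers \cite{GSY,MaS}. The additional difficulty here is that the randomness of the protocol must itself be self-tested.

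Replace each secret variable $v$ by five \emph{shares} $v^{(1)},\dots,v^{(5)}$, whose sum represents $v$. The same shares are used in all constraints. Fix a constraint $c$. A \emph{player} of $c$ is a function $\kappa$ from the secret variables of $c$ to $\{1,\dots,5\}$, so $c$ has at least five players. The player $\kappa$ \emph{holds} the shares $v^{(\kappa(v))}$, and also the public variable of $c$ if there is one.

The function which is $0$ on the allowed assignments of $c$, and $1$ elsewhere, is a multilinear polynomial over $\F_2$. Substitute $v=\sum_jv^{(j)}$ and expand. Each monomial contains at most one share of each secret variable, so some player holds all of its factors. We may thus write the polynomial as $\sum_\kappa\mu_\kappa$, where $\mu_\kappa$ depends only on the variables held by $\kappa$. Introduce an \emph{edge} variable $e_{\kappa\lambda}=e_{\lambda\kappa}$ for each pair of distinct players of $c$, and give the player $\kappa$ the equation
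\begin{equation}\label{eq:player}
\sum_{\lambda\ne\kappa}e_{\kappa\lambda}=\mu_\kappa .
\end{equation}
The \emph{view} of $\kappa$ consists of the variables it holds and the edges at $\kappa$. For each constraint and each pair of distinct players of it, we form a \emph{closed context}: the union of the two views, subject to the two equations.

Choose one player $o$ of each constraint as its root. The \emph{masks} are the shares $v^{(1)},\dots,v^{(4)}$ of all secret variables, and all edges which do not meet a root. Given the masks and an assignment to the variables of $c$, set
\begin{equation}\label{eq:encode}
v^{(5)}=v+\sum_{j\le4}v^{(j)},\qquad
e_{\kappa o}=\mu_\kappa+\sum_{\lambda\ne\kappa,o}e_{\kappa\lambda}\quad(\kappa\ne o).
\end{equation}
Then \eqref{eq:player} holds for all $\kappa\neq o$, and it holds for $o$ exactly when the assignment is allowed.

We now let $M$ be the set of masks, and \emph{identify each mask $m$ with the variable $Z_m$ of the open contexts}. The open and closed contexts together form a constraint system, the \emph{compilation} of $\cH$. The secret variables are not among its variables.

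\begin{lemma}\label{lem:views}
Let $c,c'$ be constraints, possibly equal, and let $u$ be an assignment to their variables which is allowed by both. Choose the masks independently and uniformly, and apply \eqref{eq:encode}. Consider at most four items, each of which is either a single mask or the view of a player of $c$ or $c'$. The joint distribution of these items depends on $u$ only through its public bits.
\end{lemma}

\begin{proof}
If an item is a mask which is an edge of $c$ or $c'$, enlarge it to the view of one of its endpoints. Masks which are edges of other constraints are uniform and independent of everything else, so we may ignore them. The remaining items contain at most four shares of any secret variable. These shares are independent and uniform, whatever $u$ is.

Now condition on all shares. The edges of $c$ are uniformly distributed on the solutions of \eqref{eq:player}, and they are independent of the edges of $c'$ if $c'\ne c$. Let $L$ be the set of players of $c$ among our items. Its complement is nonempty. We claim that every assignment to the edges meeting $L$ which satisfies the equations of $L$ extends to a solution of all equations of $c$. Indeed, what remains is to prescribe the parity at each vertex of the complete graph on the complement of $L$. The prescribed parities sum to $\sum_\kappa\mu_\kappa=0$, and on a connected graph this is the only obstruction.

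By linearity, all these assignments have equally many extensions. Hence the edges meeting $L$ are uniform subject to the equations of $L$. Those equations involve only the public bit and the shares held by members of $L$. The same applies to $c'$, so we have described the joint distribution without reference to the secret bits.
\end{proof}

\subsection{Operator solutions}

\begin{lemma}\label{lem:decode}
In any solution of the closed contexts, the operators $v=v^{(1)}\cdots v^{(5)}$ and the public variables form a solution of $\cH$. All shares and edges are determined by this solution and the masks, through \eqref{eq:encode}.
\end{lemma}

\begin{proof}
Any two variables in the protocol for $c$ lie in a common closed context, so all these variables commute. We may therefore argue pointwise on their joint spectrum. Summing \eqref{eq:player} over all players gives $\sum_\kappa\mu_\kappa=0$, which is the constraint $c$. The formulas \eqref{eq:encode} are immediate.
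\end{proof}

Conversely, suppose that $\cH$ has a solution in a unital C*-algebra $\cM$. Taking the masks to be $1\otimes Z_m$ and applying \eqref{eq:encode}, we obtain a solution of the closed contexts in $\cM\otimes\cQ_M^{\pm}$, for either sign. We call it the \emph{encoded solution}. The projection for a given answer to a closed context of $c$ is
\begin{equation}\label{eq:closed}
E=\sum_u\Pi_u\otimes\chi_u .
\end{equation}
Here $u$ runs over the allowed assignments of $c$, and $\Pi_u\in\cM$ is the corresponding spectral projection. The function $\chi_u$ of the $Z_m$ is the indicator of the event that the encoding of $u$ produces the given answer.

We state the next lemma for a bilinear form, since the states in Section \ref{sec:spatial} are not tracial.

\begin{lemma}\label{lem:hide}
Let $\Phi_0$ be a symmetric bilinear form on $\cM$ such that $\Phi_0(\Pi,\Pi')=0$ whenever $\Pi,\Pi'$ are spectral projections of constraints and $\Pi\Pi'=0$. Define $\Phi$ on $\cM\otimes\cQ_M^\pm$ by
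\[
\Phi(h\otimes n,h'\otimes n')=\Phi_0(h,h')\tau(nn').
\]
Let $E,E'$ be projections of closed contexts in the encoded solution, and let $P,P'$ range over the identity and the public variables.
\begin{enumerate}
\item $\Phi(E,E')$ is a linear combination of the numbers $\Phi_0(P,P')$.
\item If $h\in\cM$ and the monomial $X^\alpha Z^\beta\in\cQ_M^\pm$ involves at most two indices, then $\Phi(h\otimes X^\alpha Z^\beta,E)$ is a linear combination of the numbers $\Phi_0(h,P)$.
\end{enumerate}
The coefficients depend only on the contexts, the answers and $\alpha,\beta$. They do not depend on $\cM$, the solution, $\Phi_0$ or the sign.
\end{lemma}

\begin{proof}
By \eqref{eq:closed},
\[
\Phi(E,E')=\sum_{u,u'}\Phi_0(\Pi_u,\Pi'_{u'})\,\tau(\chi_u\chi'_{u'}).
\]
If $u$ and $u'$ disagree on a common variable, then $\Pi_u\Pi'_{u'}=0$ and the term vanishes. Otherwise $\tau(\chi_u\chi'_{u'})$ is the probability of an event concerning at most four views. By Lemma \ref{lem:views}, it is a fixed function of the public bits of $u$ and $u'$. The sum of the $\Pi_u$ over all $u$ with a prescribed public bit is $(1\pm P)/2$, and the full sum is $1$. This proves (1).

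In (2), the value is zero if $\alpha\ne0$, because $\chi_u$ is a function of the $Z_m$. If $\alpha=0$, it equals $\sum_u\Phi_0(h,\Pi_u)\tau(Z^\beta\chi_u)$. The last factor is an expectation concerning two views and at most two masks, so the same argument applies.
\end{proof}

\section{Self-testing and the loss of privacy}\label{sec:main}

\subsection{The correlation attached to a game}

A \emph{synchronous game} $\cG$ consists of finite question and answer sets, common to both parties, and a set of forbidden quadruples $(a,b,x,y)$ which contains every $(a,b,x,x)$ with $a\ne b$. A \emph{perfect $s$-strategy} is a correlation in $C_s$ that vanishes on the forbidden quadruples.

Fix $\cG$ and integers $k,R\ge1$. Let $\cH$ have the public variables $g_1,g_2,g_3$ and the secret variables $v_1,v_2,v_3$, $z_i$ and $w^i_{x,a}$. Here $1\le i\le R$, and $x,a$ are a question and an answer of $\cG$. The constraints are:
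\begin{itemize}
\item[(a)] $v_j=g_j$, one constraint for each $j=1,2,3$;
\item[(b)] $v_1+v_2+v_3+z_1+\dots+z_R=1$;
\item[(c$_i$)] for each $x$: if $z_i=0$ then all $w^i_{x,a}$ are $0$, and if $z_i=1$ then exactly one of them is $1$;
\item[(d$_i$)] for each forbidden $(a,b,x,y)$: $w^i_{x,a}w^i_{y,b}=0$.
\end{itemize}
Thus either the register is quantum, or one of $R$ copies of $\cG$ is being won. This is an alternative of the kind used in \cite{MS}, but the compilation will conceal which case holds.

Let $\cX$ be the set of contexts of the compilation of $\cH$. Let $\cX_i\subseteq\cX$ consist of the closed contexts that come from (c$_i$) and (d$_i$). The sets $\cX_1,\dots,\cX_R$ are disjoint.

The system $\cH$ has a solution in $\cQ^-_{I\setminus M}$, in which $v_j=g_j$ and all other secret bits are $0$. Indeed, the $g_j$ commute there and their product is $-1$. Encoding this solution gives a solution of the compilation in $\cQ_I^-$, the \emph{honest solution}. We denote its correlation by
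\[
p=p(\cG,k,R).
\]
It is synchronous, its entries are dyadic rationals, and $x_*$ is a $k$-bit key question. It has an ideal model: Alice uses the honest solution, Bob uses its transpose, and the vector is maximally entangled.

\begin{proposition}\label{prop:rigid}
If $\cG$ has no perfect $s$-strategy, then $p$ is an $s$-self-test.
\end{proposition}

\begin{proof}
Let $f\in\cS_s$ have correlation $p$, and take a cyclic model of $f$. By Lemma \ref{lem:mirror}, Alice's measurements come from a solution of the compilation, and $\varphi$ is a faithful trace on $\cA$. Lemma \ref{lem:decode} gives a solution of $\cH$ in $\cA_0$.

Suppose that $[z_i]\ne0$ for some $i$. By (c$_i$), for each $x$ the projections $[w^i_{x,a}]$ are orthogonal and sum to $[z_i]$. Add $1-[z_i]$ to one of them to obtain a projective measurement $(P^x_a)_a$. Let Alice use these measurements and Bob their images $(P^y_b)'$, in the normalized vector $[z_i]\psi$. The resulting correlation is
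\[
\varphi\big([w^i_{x,a}][w^i_{y,b}]\big)\big/\varphi([z_i]).
\]
It lies in $C_s$ by Lemma \ref{lem:closure}, and it is perfect for $\cG$ by (d$_i$). This contradicts the hypothesis.

Hence all $[z_i]$ and all $[w^i_{x,a}]$ vanish. Constraints (a) and (b) now give $g_1g_2g_3=-1$. By Lemmas \ref{lem:pauli} and \ref{lem:decode}, the whole solution is isomorphic to the honest one. In particular $\cA\cong\cQ_I^-$, so $\varphi|_{\cA}$ is its unique trace. A word in Bob's operators acts on $\psi$ as the reversed word in Alice's operators. Therefore $f$ is uniquely determined.
\end{proof}

\begin{proposition}\label{prop:attack}
If $\cG$ has a perfect $t$-strategy, then for each $i\le R$ there is a decomposition
\[
p=\frac1{|\Omega_I|}\sum_{\omega\in\Omega_I}p_{i,\omega},\qquad p_{i,\omega}\in C_t,
\]
in which every $p_{i,\omega}$ is deterministic, for both parties, at all questions outside $\cX_i$.
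\end{proposition}

\begin{proof}
Take a cyclic model of a state in $\cS_t$ whose correlation is perfect for $\cG$, and let $\cN$ be Alice's algebra. By Lemma \ref{lem:mirror}, $\cN$ has a tracial state $\varphi$ and is generated by projective measurements $(P^x_a)_a$ with $P^x_aP^y_b=0$ for all forbidden quadruples.

Define a solution of $\cH$ in $\cM=\cN\otimes\cQ^+_{I\setminus M}$ by
\[
v_j=g_j,\qquad[z_i]=1,\qquad[w^i_{x,a}]=P^x_a,
\]
with all other secret bits equal to $0$. Constraint (b) holds because $g_1g_2g_3=1$ in $\cQ^+_{I\setminus M}$. Encoding gives a solution of the compilation in $\cN\otimes\cQ_I^+$.

We claim that its correlation for the trace $\varphi\otimes\tau$ is $p$. Apply Lemma \ref{lem:hide} to this solution and to the honest one, with $\Phi_0(h,h')$ equal to the trace of $hh'$. The projections of an open context are fixed linear combinations of products of its variables. By \eqref{eq:open}, each such product has the form $h\otimes X^\alpha Z^\beta$, where $h$ is a monomial on $I\setminus M$ and $X^\alpha Z^\beta$ involves at most two masks. For two open contexts the correlations agree by orthonormality. If one or both contexts are closed, Lemma \ref{lem:hide} expresses the correlation through the numbers $\Phi_0(h,P)$, where $h$ is a monomial and $P\in\{1,g_1,g_2,g_3\}$. In both solutions this number is $1$ if $h=P$, and $0$ otherwise. The claim follows.

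Evaluation at a point $\omega\in\Omega_I$ turns our solution into a solution in $\cN$, whose entries are polynomials in the $P^x_a$. Let $p_{i,\omega}$ be its correlation for $\varphi$. Then $p_{i,\omega}\in C_t$ by Lemmas \ref{lem:closure} and \ref{lem:mirror}(2), and $p$ is the average of the $p_{i,\omega}$. After evaluation, the variables of the open contexts and all secret variables other than the $w^i_{x,a}$ are scalars. The $w^i_{x,a}$ occur only in (c$_i$) and (d$_i$). So every context outside $\cX_i$ consists of scalars.
\end{proof}

\subsection{The separations}

We use the following known results.

\begin{theorem}\label{thm:games}
\leavevmode
\begin{enumerate}
\item \textup{\cite{Slo19,KPS}} There is a synchronous game with a perfect $qa$-strategy and no perfect $qs$-strategy.
\item \textup{\cite{JNVWY}} There is a computable map from Turing machines to synchronous games such that the game has a perfect $q$-strategy if the machine halts, and no perfect $qa$-strategy otherwise. In particular, there is a synchronous game with a perfect $qc$-strategy and no perfect $qa$-strategy.
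\end{enumerate}
\end{theorem}

See \cite{MNY} for the synchronous formulation of (2). Its last assertion holds because the games with no perfect $qc$-strategy can be enumerated \cite{NPA}, while the non-halting machines cannot.

\begin{theorem}\label{thm:main}
Let $(s,t)$ be $(qs,qa)$ or $(qa,qc)$, let $k,r\ge1$, and let $\epsilon>0$. There is a synchronous correlation $p\in C_q$, with rational entries and a $k$-bit key question $x_*$, which has the following properties.
\begin{enumerate}
\item It is an $s$-self-test. In particular, $G_s(p,x_*)=2^{-k}$.
\item For any set of at most $r$ questions, $p$ is a finite convex combination of correlations in $C_t$ which are deterministic, for both parties, at all of these questions. In particular, $G_t(p,x)=1$ for every question $x$.
\item There is a single finite decomposition $p=\sum\theta_jp_j$, with $p_j\in C_t$, such that
\[
\sum_j\theta_j\,\mathrm{H}\big(p_j(\cdot,\cdot|x,y)\big)\le\epsilon\quad\text{for all }x,y,
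\]
where $\mathrm{H}$ is the Shannon entropy.
\end{enumerate}
\end{theorem}

\begin{proof}
By Theorem \ref{thm:games}, there is a game $\cG$ with a perfect $t$-strategy and no perfect $s$-strategy. Every question in $\cX_1\cup\dots\cup\cX_R$ has at most $2^\ell$ answers, where $\ell$ depends only on $\cG$. Choose $R>\max(r,2\ell/\epsilon)$ and put $p=p(\cG,k,R)$.

Part (1) follows from Propositions \ref{prop:rigid} and \ref{prop:private}. A set of at most $r$ questions misses some $\cX_i$, so Proposition \ref{prop:attack} gives (2). For (3), average the $p_{i,\omega}$ over both $i$ and $\omega$. The answer to a question has entropy at most $\ell$ under $p_{i,\omega}$ if the question lies in $\cX_i$, and entropy zero otherwise. By subadditivity, the average entropy at any pair of questions is at most $2\ell/R$.
\end{proof}

\begin{remark}
One cannot ask for a single decomposition that is deterministic at all questions. Such a decomposition would lie in $C_q$, where $p$ is extreme.
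\end{remark}

\section{Finite and infinite dimensional adversaries}\label{sec:spatial}

Every synchronous correlation in $C_{qs}$ belongs to $C_q$ \cite{KPS}, and the terms in a decomposition of a synchronous correlation are synchronous. So no synchronous correlation can distinguish adversaries of types $q$ and $qs$. We shall add one partially entangled qubit, and use it to turn a hidden constraint into the existence of a non-unitary isometry. The underlying shift on a geometric sequence of Schmidt coefficients is the mechanism of Coladangelo and Stark \cite{CS}.

\subsection{A partially entangled qubit}

Consider the vector $(2e_0\otimes e_0+e_1\otimes e_1)/\sqrt5$. Give Alice the observables $T,A$ and Bob the observables $T',B_0,B_1$, where
\begin{equation}\label{eq:qubit}
T=T'=\sigma_z,\qquad A=\sigma_x,\qquad B_j=\tfrac45\sigma_z+(-1)^j\tfrac35\sigma_x .
\end{equation}
With $\Sigma=B_0+B_1$ and $\Delta=B_0-B_1$, one computes
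\begin{equation}\label{eq:stats}
\varphi(\Sigma)=\varphi(A\Delta)=\tfrac{24}{25},\qquad\varphi(T\Sigma)=\tfrac85 .
\end{equation}
The next lemma is a variant of the known sum of squares self-tests for a partially entangled pair \cite{BP,BSB}. We include a proof, since we need it for POVMs.

\begin{lemma}\label{lem:qubit}
In any model, let $T,A\in\cA$ and $T',B_0,B_1\in\cB$ be self-adjoint contractions which satisfy \eqref{eq:stats}, $T\psi=T'\psi$ and $T^2\psi=\psi$. Put $C=\frac58\Sigma$ and $D=\frac56\Delta$. Then
\begin{equation}\label{eq:vectors}
C\psi=T\psi,\qquad4D\psi=A(5-3T)\psi,\qquad A\psi=4(5-3T')^{-1}D\psi .
\end{equation}
If $\psi$ is separating for $\cA$ and for $\cB$, then $T$, $A$ and $D$ are unitary, $AT=-TA$, and the projections $T_\pm=(1\pm T)/2$ satisfy
\begin{equation}\label{eq:scale}
AD\,T_+\psi=2T_-\psi .
\end{equation}
\end{lemma}

\begin{proof}
Put $N_1=1-\frac38\Sigma-\frac23A\Delta$ and $N_2=\frac85T-\Sigma$. Using $\Sigma^2+\Delta^2=2(B_0^2+B_1^2)$ and $\Sigma\Delta+\Delta\Sigma=2(B_0^2-B_1^2)$, we find
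\begin{multline*}
N_1^2+\tfrac{175}{576}N_2^2+\tfrac49(1-A^2)\Delta^2
+\big(\tfrac89+\tfrac12A\big)(1-B_0^2)+\big(\tfrac89-\tfrac12A\big)(1-B_1^2)\\
=\tfrac{25}9+\tfrac79T^2-\tfrac34\Sigma-\tfrac43A\Delta-\tfrac{35}{36}T\Sigma .
\end{multline*}
The five terms on the left are positive, and the right side has expectation zero. Hence $N_1\psi=N_2\psi=0$, $A^2D\psi=D\psi$ and $B_j^2\psi=\psi$. The first two equations say that $C\psi=T\psi$ and
\begin{equation}\label{eq:AD}
4AD\psi=(5-3T)\psi .
\end{equation}
Applying $A$ gives $4D\psi=A(5-3T)\psi=(5-3T')A\psi$, which proves \eqref{eq:vectors}.

Now let $\psi$ be separating. Then $T^2=(T')^2=B_j^2=1$ and $C=T'$. It follows that $CD+DC=0$ and $16C^2+9D^2=25$, so $D^2=1$. Substituting \eqref{eq:vectors} into $(CD+DC)\psi=0$ and into \eqref{eq:AD}, we get
\[
(AT+TA)(5-3T)\psi=0,\qquad(A^2-1)(5-3T)\psi=0 .
\]
Since $\psi$ is separating and $5-3T$ is invertible, $AT=-TA$ and $A^2=1$. Applying $T_-$ to \eqref{eq:AD} now gives \eqref{eq:scale}.
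\end{proof}

\subsection{A hidden isometry}

Let $\cH$ have the public variables $g_1,g_2,g_3,T$ and the secret variables $v_1,v_2,v_3,z,w$ and $y_{ij}$, $1\le i,j\le3$. The constraints are:
\begin{itemize}
\item[(a)] $v_j=g_j$, one constraint for each $j=1,2,3$;
\item[(b)] $v_1+v_2+v_3+z=1$;
\item[(c)] $zT\le w\le z$ and $y_{11}=wT$, as one constraint on the bits $z,w,y_{11},T$;
\item[(d)] for each row and column of the array $(y_{ij})$: its three bits are at most $w$, and their sum is $w$ for the third row and $0$ for the other five lines.
\end{itemize}
Compile $\cH$, and add the unrestricted contexts $\{T,P\}$ for $P\in\{X_i,Z_i:i\in I\}$. Let $\cX$ be the resulting set of contexts. These are questions for both parties. In addition, Bob has two binary questions, with observables $B_0$ and $B_1$. For each $P\in\{X_i,Z_i:i\in I\}$, Alice has a question $x_P$ with answers in $\{\pm1\}^2$, which is meant to measure $A$ and $P$ jointly.

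We describe two tensor product models. In each, $H_A=H_B$ carries a diagonal density operator $\rho=\diag(\rho_n)$, the vector is $\sum\rho_n^{1/2}e_n\otimes e_n$, and Bob uses the transposes of the operators that we specify. Probabilities are then given by the symmetric bilinear form
\begin{equation}\label{eq:form}
\Phi(h,h')=\Tr(h\rho^{1/2}h'\rho^{1/2}).
\end{equation}
If $h'$ commutes with $\rho$, this is $\Tr(\rho hh')$. Put $\rho_*=\diag(\frac45,\frac15)$.

In the \emph{honest model}, the local space is $\C^2\otimes(\C^2)^{\otimes I}$, and $\rho$ is the tensor product of $\rho_*$ and the normalized identity. The operators $T,A,B_0,B_1$ act on the first factor as in \eqref{eq:qubit}, and $\cQ^-_I$ acts on the second. We encode the solution of $\cH$ in which $v_j=g_j$ and all other secret bits are $0$. This model is ideal. Let $p$ be its correlation. All variables commute with $\rho$, so $p$ is synchronous and consistent on $\cX$. Its entries are rational, and $x_*$ is a $k$-bit key question.

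\begin{proposition}\label{prop:rigid2}
The correlation $p$ is a $q$-self-test.
\end{proposition}

\begin{proof}
Let $f\in\cS_q$ have correlation $p$. Its cyclic model is finite dimensional. We first verify \eqref{eq:mirror}. Let $T$ and $T'$ be Alice's and Bob's observables for the variable $T$ in the context $\{T,X_1\}$. Let $(E^P_{a,b})$ be Alice's POVM for $x_P$, and put $A^P=\sum_{a,b}aE^P_{a,b}$. By the first assertions of Lemma \ref{lem:mirror}, we can apply Lemma \ref{lem:qubit} with $A=A^P$. Thus $B_j\psi\in\cA\psi$, and $A^P\psi$ is a vector in $\cB\psi$ which does not depend on $P$.

Let $F^P_b$ be Bob's operator for the event that $P$ has eigenvalue $b$ in the context $\{T,P\}$. The correlation gives $E^P_{a,b}F^P_{-b}\psi=0$, and so
\begin{equation}\label{eq:joint}
E^P_{a,b}\psi=(E^P_{a,b}+E^P_{a,-b})F^P_b\psi=\tfrac12(1+aA^P)F^P_b\psi\in\cB\psi .
\end{equation}
This establishes \eqref{eq:mirror}. Hence $\psi$ is separating for both algebras, and the measurements on $\cX$ come from a solution in $\cA_0$. All $A^P$ equal one operator $A$, and \eqref{eq:joint} becomes $E^P_{a,b}=\frac14(1+aA)(1+bP)$. This operator is self-adjoint, so $A$ commutes with every $X_i$ and $Z_i$. So does $T$, because of the contexts $\{T,P\}$.

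Lemma \ref{lem:decode} gives a solution of $\cH$ in $\cA_0$. By (a), (b) and Lemma \ref{lem:pauli}, the operator $z$ equals $-(X_1Z_1)^2$. Thus $[z]$ commutes with $A$ and $T$. Applying $[z]$ to \eqref{eq:scale} and taking norms, we obtain
\begin{equation}\label{eq:four}
\varphi([z]T_+)=4\varphi([z]T_-).
\end{equation}

By (c), we have $[w]\le[z]$ and $[z]T_-=[w]T_-$, and $y_{11}=T$ on the range of $[w]$. By (d), the $y_{ij}$ commute with $[w]$, and on its range they form a Mermin--Peres square whose third row has product $-1$. The computation in Lemma \ref{lem:pauli} shows that $y_{11}$ and $y_{22}$ anticommute there. Consequently $y_{22}[z]T_-y_{22}=[w]T_+$. The operator $V=y_{22}A[z]T_+$ therefore satisfies
\[
V^*V=[z]T_+,\qquad VV^*=y_{22}[z]T_-y_{22}=[w]T_+\le V^*V .
\]
In finite dimensions this forces $VV^*=V^*V$. Since $y_{22}\in\cA_0$, Lemma \ref{lem:mirror}(2) gives $\varphi([z]T_+)=\varphi([z]T_-)$. Comparing with \eqref{eq:four}, we conclude that $[z]=0$.

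It follows that $[w]$ and all $[y_{ij}]$ vanish, and that $g_1g_2g_3=-1$. By Lemmas \ref{lem:pauli}, \ref{lem:decode} and \ref{lem:qubit}, there is an isomorphism $\cA\cong M_2\otimes\cQ_I^-$ which carries Alice's operators to the honest ones. The density of $\varphi|_{\cA}$ commutes with $T$ and with $\cQ_I^-$, by Lemma \ref{lem:mirror}(2). Also $\varphi(T_+)=4\varphi(T_-)$, by \eqref{eq:scale}. These facts determine $\varphi|_{\cA}$. Finally, by Lemma \ref{lem:mirror} and \eqref{eq:vectors}, each of Bob's operators acts on $\psi$ as a prescribed element of $\cA$. Hence $f$ is uniquely determined.
\end{proof}

\begin{proposition}\label{prop:attack2}
The correlation $p$ is a finite convex combination of correlations in $C_{qs}$ which are deterministic at $x_*$.
\end{proposition}

\begin{proof}
Let $(\delta_n)_{n\ge0}$ be the standard basis of $\ell^2(\N)$, and put
\[
H_0=\C^2\otimes\C^2\otimes\ell^2(\N),\qquad
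\rho'=\rho_*\otimes\tfrac12\,1\otimes\diag\big(\tfrac34\,4^{-n}\big)_{n\ge0}.
\]
Let $T,A,B_0,B_1$ act on the first factor as in \eqref{eq:qubit}. Define an isometry $S$ on $H_0$ by
\[
S(e_0\otimes\eta\otimes\delta_n)=e_0\otimes\eta\otimes\delta_{n+1},\qquad
S(e_1\otimes\eta\otimes\delta_n)=e_1\otimes\eta\otimes\delta_n .
\]
Then $S$ commutes with $T$, and
\begin{equation}\label{eq:flat}
\rho'S=S\big(1\otimes1\otimes\diag(\tfrac3{40}\,4^{-n})_{n\ge0}\big).
\end{equation}
Let $(Y_{ij})$ be the square \eqref{eq:square} on $\C^2\otimes\C^2$, with the roles of $\sigma_x$ and $\sigma_z$ exchanged, so that $Y_{11}=\sigma_z\otimes1$. Set
\[
[z]=1,\qquad[w]=SS^*,\qquad y_{ij}=S(Y_{ij}\otimes1)S^*+(1-SS^*).
\]
These operators satisfy (c) and (d). They commute with $\rho'$, by \eqref{eq:flat}.

Take the local space to be $H_0\otimes\ell^2(\Omega_I)$, with $\cQ_I^+$ acting diagonally on the second factor. Let $\rho$ be the tensor product of $\rho'$ and the normalized identity. With $v_j=g_j$, constraints (a) and (b) hold. Encoding this solution of $\cH$ defines the measurements on $\cX$. For the question $x_P$, Alice measures $A$ and $P$.

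We compare this model with the honest one. In both, the form \eqref{eq:form} factors as required in Lemma \ref{lem:hide}. The hypothesis on $\Phi_0$ holds because the variables of $\cH$ commute with $\rho$. For each question other than a closed context, the projections are fixed linear combinations of operators $h\otimes n$. Here $h\in M_2$ acts on the first qubit, and $n$ is a self-adjoint monomial involving at most two masks. The public variables have this form too. In both models,
\[
\Phi(h\otimes n,h'\otimes n')=\Tr\big(h\rho_*^{1/2}h'\rho_*^{1/2}\big)\,\delta_{n,n'}
\]
for such operators. So the correlations agree when neither question is a closed context. By Lemma \ref{lem:hide} they agree in the remaining cases as well.

All measurement operators are diagonal on $\ell^2(\Omega_I)$. Hence $p$ is the average, over $\omega\in\Omega_I$, of correlations of tensor product models on $H_0\otimes H_0$. In each of them the answer to $x_*$ is determined by $\omega$.
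\end{proof}

The last two propositions and Proposition \ref{prop:private} give the remaining separation.

\begin{theorem}\label{thm:spatial}
For every $k\ge1$ there is a $q$-self-test $p$, with rational entries and a $k$-bit key question $x_*$, such that $G_q(p,x_*)=2^{-k}$ and $G_{qs}(p,x_*)=1$.
\end{theorem}

\begin{remark}
This attack reveals the key, but not the outcomes of the test \eqref{eq:qubit}. We do not know whether Theorem \ref{thm:main}(2) has an analogue for $(s,t)=(q,qs)$.
\end{remark}

\begin{corollary}\label{cor:strict}
For each of the pairs $(s,t)=(q,qs)$, $(qs,qa)$ and $(qa,qc)$, there is an $s$-self-test which is not an extreme point of $C_t$, and hence is not a $t$-self-test. In particular, a robust self-test need not be a commuting operator self-test.
\end{corollary}

\section{Noise and computability}\label{sec:noise}

Observed statistics are never exact, so we close by examining what happens near our correlations. A correlation is \emph{local} if it is a convex combination of correlations which are deterministic at all questions. We use the standard fact that the local polytope has nonempty interior in the affine hull of the no-signalling correlations (see \cite{Pir}). Interiors and open sets are taken in that affine space.

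\begin{corollary}\label{cor:open}
For every $k\ge1$ and $\epsilon>0$ there are a scenario, a question $x_*$ with $2^k$ answers, and a nonempty open set $\mathcal U\subseteq C_q$ such that the following hold for every $p'\in\mathcal U$. The parties agree at $x_*$ with probability greater than $1-\epsilon$, and
\[
G_{qa}(p',x_*)<2^{-k}+\epsilon,\qquad G_{qc}(p',x)=1\ \text{ for every question }x.
\]
\end{corollary}

\begin{proof}
Let $p$ be given by Theorem \ref{thm:main} for $(qa,qc)$. In the definition of $G_{qa}(\cdot,x_*)$ we may merge terms with the same most likely answer, so $2^k$ terms suffice. Since $C_{qa}$ is compact, $G_{qa}(\cdot,x_*)$ is upper semicontinuous.

Let $\mathcal U$ consist of the correlations $(1-\eta)p+\eta l$, with $l$ in the interior of the local polytope. For small $\eta>0$ the first two assertions hold on $\mathcal U$. For the third, decompose $p$ as in Theorem \ref{thm:main}(2), and decompose $l$ into deterministic correlations.
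\end{proof}

The hierarchies of \cite{NPS,BSS,BFF} give bounds that are valid against commuting operator adversaries. On $\mathcal U$ they therefore certify no randomness at any fixed question, at any level, although almost $k$ bits are private against all tensor product adversaries.

The example for $(qs,qa)$ behaves differently under noise.

\begin{corollary}\label{cor:jump}
For every $k\ge1$ there is a $qs$-self-test $p$ with a $k$-bit key question such that, with $l_0$ the uniform correlation,
\[
G_q\big((1-\eta)p+\eta l_0,\,x\big)=1
\]
for every $0<\eta\le1$ and every question $x$.
\end{corollary}

\begin{proof}
Take $p$ from Theorem \ref{thm:main} for $(qs,qa)$. Fix $x$ and $\eta$, and write $p=\sum\theta_jp_j$ with $p_j\in C_{qa}$ deterministic at $x$. Approximate each $p_j$ by some $p_j'\in C_q$. We may assume that $p_j'$ is deterministic at $x$, since replacing an almost deterministic measurement by a constant one changes the correlation only slightly. Put $p'=\sum\theta_jp_j'$.

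The correlation $l_0$ is the average of all deterministic correlations, so it is interior to the local polytope. Thus $l=l_0+\eta^{-1}(1-\eta)(p-p')$ is local once the approximation is good enough. The identity $(1-\eta)p+\eta l_0=(1-\eta)p'+\eta l$ gives the required decomposition.
\end{proof}

Thus any positive amount of white noise can destroy the privacy of a self-test completely, even against finite dimensional adversaries.

\begin{corollary}
Fix $t$ and $k\ge1$. No algorithm, given an ideal model whose correlation $p$ is rational and has a $k$-bit key question $x_*$, can distinguish the case in which $p$ is a $t$-self-test from the case in which $G_t(p,x_*)=1$.
\end{corollary}

\begin{proof}
The ideal model of $p(\cG,k,1)$ can be computed from $\cG$. By Propositions \ref{prop:rigid} and \ref{prop:attack}, the first case holds if $\cG$ has no perfect $t$-strategy, and the second case holds otherwise. The existence of a perfect $t$-strategy is undecidable. For $t\ne qc$ this follows from Theorem \ref{thm:games}(2). For $t=qc$ it is proved in \cite{Slo20} for linear system games, which have equivalent synchronous versions \cite{KPS}.
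\end{proof}

\begin{thebibliography}{99}

\bibitem{BP} C. Bamps and S. Pironio, \emph{Sum-of-squares decompositions for a family of Clauser--Horne--Shimony--Holt-like inequalities and their application to self-testing}, Phys. Rev. A \textbf{91} (2015), 052111.

\bibitem{BSS} J.-D. Bancal, L. Sheridan and V. Scarani, \emph{More randomness from the same data}, New J. Phys. \textbf{16} (2014), 033011.

\bibitem{BSB} V. Barizien, P. Sekatski and J.-D. Bancal, \emph{Custom Bell inequalities from formal sums of squares}, Quantum \textbf{8} (2024), 1333.

\bibitem{BFF} P. Brown, H. Fawzi and O. Fawzi, \emph{Device-independent lower bounds on the conditional von Neumann entropy}, Quantum \textbf{8} (2024), 1445.

\bibitem{Chaum} D. Chaum, \emph{The dining cryptographers problem: unconditional sender and recipient untraceability}, J. Cryptology \textbf{1} (1988), 65--75.

\bibitem{CZ} R. Chen and Y. Zhao, \emph{A non-robust quantum correlation self-test}, arXiv:2609.25117.

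\bibitem{CS} A. Coladangelo and J. Stark, \emph{An inherently infinite-dimensional quantum correlation}, Nat. Commun. \textbf{11} (2020), 3335.

\bibitem{DGBR} N. Delfosse, P. Allard Guerin, J. Bian and R. Raussendorf, \emph{Wigner function negativity and contextuality in quantum computation on rebits}, Phys. Rev. X \textbf{5} (2015), 021003.

\bibitem{Goh} K. T. Goh, J. Kaniewski, E. Wolfe, T. V\'ertesi, X. Wu, Y. Cai, Y.-C. Liang and V. Scarani, \emph{Geometry of the set of quantum correlations}, Phys. Rev. A \textbf{97} (2018), 022104.

\bibitem{GSY} A. B. Grilo, W. Slofstra and H. Yuen, \emph{Perfect zero knowledge for quantum multiprover interactive proofs}, Proceedings of FOCS 2019.

\bibitem{IKOS} Y. Ishai, E. Kushilevitz, R. Ostrovsky and A. Sahai, \emph{Zero-knowledge from secure multiparty computation}, Proceedings of STOC 2007.

\bibitem{JNVWY} Z. Ji, A. Natarajan, T. Vidick, J. Wright and H. Yuen, \emph{$\mathrm{MIP}^*=\mathrm{RE}$}, arXiv:2001.04383.

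\bibitem{Kar} P. N. Kar, \emph{Robust self-testing for synchronous correlations and games}, arXiv:2503.23500.

\bibitem{KPS} S.-J. Kim, V. I. Paulsen and C. Schafhauser, \emph{A synchronous game for binary constraint systems}, J. Math. Phys. \textbf{59} (2018), 032201.

\bibitem{MS} L. Man\v{c}inska and S. Schmidt, \emph{Counterexamples in self-testing}, Quantum \textbf{7} (2023), 1051.

\bibitem{MaS} K. Mastel and W. Slofstra, \emph{Two prover perfect zero knowledge for $\mathrm{MIP}^*$}, Proceedings of STOC 2024.

\bibitem{MY} D. Mayers and A. Yao, \emph{Self testing quantum apparatus}, Quantum Inf. Comput. \textbf{4} (2004), 273--286.

\bibitem{Mer} N. D. Mermin, \emph{Simple unified form for the major no-hidden-variables theorems}, Phys. Rev. Lett. \textbf{65} (1990), 3373--3376.

\bibitem{MNY} H. Mousavi, S. S. Nezhadi and H. Yuen, \emph{Nonlocal games, compression theorems, and the arithmetical hierarchy}, Proceedings of STOC 2022.

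\bibitem{NPA} M. Navascu\'es, S. Pironio and A. Ac\'in, \emph{A convergent hierarchy of semidefinite programs characterizing the set of quantum correlations}, New J. Phys. \textbf{10} (2008), 073013.

\bibitem{NPS} O. Nieto-Silleras, S. Pironio and J. Silman, \emph{Using complete measurement statistics for optimal device-independent randomness evaluation}, New J. Phys. \textbf{16} (2014), 013035.

\bibitem{PSZZ} C. Paddock, W. Slofstra, Y. Zhao and Y. Zhou, \emph{An operator-algebraic formulation of self-testing}, Ann. Henri Poincar\'e \textbf{25} (2024), 4283--4319.

\bibitem{PSSTW} V. I. Paulsen, S. Severini, D. Stahlke, I. G. Todorov and A. Winter, \emph{Estimating quantum chromatic numbers}, J. Funct. Anal. \textbf{270} (2016), 2188--2222.

\bibitem{Per} A. Peres, \emph{Incompatible results of quantum measurements}, Phys. Lett. A \textbf{151} (1990), 107--108.

\bibitem{Pir} S. Pironio, \emph{Lifting Bell inequalities}, J. Math. Phys. \textbf{46} (2005), 062112.

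\bibitem{Slo19} W. Slofstra, \emph{The set of quantum correlations is not closed}, Forum Math. Pi \textbf{7} (2019), e1.

\bibitem{Slo20} W. Slofstra, \emph{Tsirelson's problem and an embedding theorem for groups arising from non-local games}, J. Amer. Math. Soc. \textbf{33} (2020), 1--56.

\bibitem{SB} I. \v{S}upi\'c and J. Bowles, \emph{Self-testing of quantum systems: a review}, Quantum \textbf{4} (2020), 337.

\bibitem{Zhao} Y. Zhao, \emph{Robust self-testing for nonlocal games with robust game algebras}, arXiv:2411.03259.

\end{thebibliography}

\end{document}
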